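\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\A{\mathbb A}
\newcommand\Z{\mathbb Z}
\newcommand\p{\mathbb P}
\renewcommand\k{\mathrm k}
\newcommand\dd{\mathrm d}
\newcommand\OO{\mathcal O}
\DeclareMathOperator{\Pic}{Pic}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{conjecture}[lemma]{Conjecture}
\newtheorem{thm}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\title{A short proof of the theorem of Yoshihara and Hemmig\\ on complements of plane curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $C\subset\p^2$ be an irreducible curve such that $C\setminus L\simeq\A^1$ for some line $L$. H.~Yoshihara proved over the complex numbers, and M.~Hemmig over every algebraically closed field, that the surface $\p^2\setminus C$ determines $C$ up to projective equivalence. In this article, we give a short proof that is valid in all characteristics. It rests on the pencil spanned by $C$ and a multiple of $L$, and on one degree estimate. Apart from textbook facts on rational surfaces, it uses only the theorem of Jung and van der Kulk.

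\medskip
\noindent\textbf{Keywords.} Complements of plane curves, unicuspidal curves, polynomial automorphisms

\noindent\textbf{MSC.} 14E07; 14H50; 14J26; 14R10
\end{abstract}

\section{Introduction}

We work over an algebraically closed field $\k$, with no assumption on its characteristic. Plane curves are closed and reduced, and two of them are \emph{projectively equivalent} if one is the image of the other under an automorphism of $\p^2$. Such curves have isomorphic complements, and H.~Yoshihara expected the converse to hold.

\begin{conjecture}[\cite{Yos84}]\label{conj}
An irreducible curve $C\subset\p^2$ is determined up to projective equivalence by the isomorphism class of $\p^2\setminus C$.
\end{conjecture}

This is false in general. J.~Blanc \cite{Bla09} found counterexamples of degree $39$, and P.~Costa \cite{Cos12} found unicuspidal ones of degree $9$. M.~Hemmig \cite{Hem19} showed that the least degree of a counterexample is $8$. His analysis of low degrees, which we do not revisit, depends on the following positive result. It is due to Yoshihara \cite{Yos84} for $\k=\mathbb C$ and to Hemmig \cite[Theorem~1]{Hem19} in general.

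\begin{theorem}\label{main}
Suppose that $C\subset\p^2$ is an irreducible curve and that $C\setminus L\simeq\A^1$ for some line $L$. Then every curve $D\subset\p^2$ for which there is an isomorphism $\varphi\colon\p^2\setminus C\to\p^2\setminus D$ is projectively equivalent to $C$.
\end{theorem}

Our purpose is to give a simpler proof of Theorem~\ref{main}. Yoshihara's argument needs the Abhyankar--Moh--Suzuki theorem (\cite{AM75}, \cite{Suz74}), which fails in positive characteristic, together with analytic methods. Hemmig's argument, for a map $\varphi$ that does not extend to an automorphism of $\p^2$, has three steps.
\begin{enumerate}
\item[$(i)$] An automorphism of $\p^2\setminus L$ sends $C$ to a line. This is quoted from \cite{BFH19}, and can also be deduced from \cite{KM83} and \cite{Gan85}.
\item[$(ii)$] The image of $L$ is a line, and $\varphi$ becomes triangular once $C$ and $D$ are straightened. For this, a straightening of minimal degree is chosen and the resolution of $\varphi$ is worked out blow-up by blow-up \cite[Lemma~3.13, Proposition~3.14]{Hem19}.
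\item[$(iii)$] The triangular map gives an automorphism of $\p^2\setminus C$. For this, its jets are followed through the resolution of each de Jonqui\`eres factor of the straightening \cite[Proposition~3.18]{Hem19}.
\end{enumerate}
We keep this outline and replace the proof of each step. Step $(i)$ is proved here rather than quoted, using a divisibility property in the Picard group (Section~\ref{sec:pencil}). The fibration that comes out of it gives $(ii)$ without determining the resolution (Section~\ref{sec:line}). Step $(iii)$ becomes an induction of a few lines on the degrees of two polynomials (Lemma~\ref{lem:estimate}).

Besides the outline, we borrow the following ideas. Lemma~\ref{lem:tower} is due to Blanc, and we recall its proof. The configuration that we exclude in Lemma~\ref{lem:smooth} is that of \cite[Lemma~4.16$(i)$]{Hem19}. In Proposition~\ref{prop:line} we recognize $D$ as a curve that becomes singular and so cannot be contracted, as is done in the proof of \cite[Proposition~3.14]{Hem19}. Studying a polynomial through its pencil at infinity is classical, see for instance \cite{Rus75}. For the pencil of a unicuspidal curve and the existence of a section, see D.~Daigle and A.~Melle-Hern\'andez \cite{DM14}.

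\section{Preliminaries}

From now on, a \emph{surface} is smooth, projective and rational. A \emph{tree} is a connected curve with simple normal crossings whose dual graph has no cycle. In particular, two of its components meet at most once. We use the following standard facts.
\begin{enumerate}
\item[(a)] Each one-dimensional fibre of a birational morphism of surfaces is a tree of smooth rational curves. The intersection form on the Picard group of a surface is unimodular.
\item[(b)] If $\Gamma\simeq\p^1$ is a curve on a surface $Y$ and $\Gamma^2=0$, then $\Gamma$ is a fibre of a morphism $Y\to\p^1$. Every fibre $\Phi$ is connected and satisfies $K_Y\cdot\Phi=-2$. If $\Phi$ is reduced and irreducible, then $\Phi\simeq\p^1$. If it is reducible, its components have negative self-intersection.
\item[(c)] Suppose that $f\colon Y\to\p^1$ has a section $S$ and that all its fibres over $\A^1$ are isomorphic to $\p^1$. Then $Y\setminus(S\cup f^{-1}(\infty))$ is an $\A^1$-bundle over $\A^1$ and hence trivial. Its ring of regular functions is thus a polynomial ring $\k[f,g]$.
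\end{enumerate}

In the next two lemmas, $C\subset\p^2$ is an irreducible curve, $D\subset\p^2$ is any curve, and $\varphi\colon\p^2\setminus C\to\p^2\setminus D$ is an isomorphism. The first one is well known.

\begin{lemma}\label{lem:degree}
The curve $D$ is irreducible and has the same degree as $C$.
\end{lemma}

\begin{proof}
A plane curve is irreducible exactly when all invertible functions on its complement are constant. If it is irreducible of degree $d$, its complement has Picard group $\Z/d\Z$.
\end{proof}

\begin{lemma}[\cite{Bla09}]\label{lem:tower}
Assume that $\varphi$ does not extend to an automorphism of $\p^2$, and let $\pi,\eta\colon X\to\p^2$, with $\eta=\varphi\circ\pi$, be its minimal resolution. Write $\pi$ as a sequence
\[X=X_n\to\dots\to X_1\to X_0=\p^2\]
of blow-ups of points $p_i\in X_{i-1}$. Let $E_i$ denote the exceptional curve over $p_i$, as well as its strict transforms, and let $C_i\subset X_i$ be the strict transform of $C$. Then:
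\begin{enumerate}
\item[$(i)$] $p_{i+1}\in E_i$ for $1\le i<n$, and $\eta(E_n)=D$;
\item[$(ii)$] $C_n$ is a $(-1)$-curve, and the exceptional locus of $\eta$ is the tree $E_1\cup\dots\cup E_{n-1}\cup C_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
The maps $\pi$ and $\eta$ are isomorphisms over the complements of $C$ and $D$ respectively, and $\pi^{-1}(C)=\eta^{-1}(D)$. Of the components of this curve, $\pi$ contracts all but $C_n$, and $\eta$ contracts all but the strict transform $\hat D$ of $D$. By minimality, no $(-1)$-curve is contracted by both. If $C_n=\hat D$, then neither map contracts anything and $\varphi$ extends. So $C_n\ne\hat D$, and $\hat D$ is the only $(-1)$-curve contracted by $\pi$. Thus $\hat D=E_n$, and every other $E_i$ contains a later centre. Descending induction on $i$ now gives $p_{i+1}\in E_i$. In particular, the exceptional locus of $\pi$ is a single fibre and hence a tree. The same argument for $\eta$ gives $(ii)$.
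\end{proof}

We need the theorem of Jung and van der Kulk in its degree-reduction form, which holds over any field.

\begin{thm}[\cite{Jun42}, \cite{vdK53}; see also \cite{Nag72}]\label{thm:jung}
Suppose that $\k[u,w]=\k[x,y]$, where $\deg u\ge\deg w$ and $\deg u\ge2$. Then $\deg u=e\deg w$ for some integer $e$, and $\deg(u-cw^e)<\deg u$ for some $c\in\k^*$.
\end{thm}

\section{Curves whose affine part is an affine line}

Let $C$, $L$, $D$ and $\varphi$ be as in Theorem~\ref{main}, and let $d=\deg C$. We choose affine coordinates $x,y$ on $\A^2=\p^2\setminus L$ and an equation $f\in\k[x,y]$ of $C$, of degree $d$. We identify the function fields of the two planes through $\varphi$, so that $f$ is a rational function on every surface below.

\emph{In Sections~\ref{sec:pencil} and~\ref{sec:line} we assume that $d\ge3$ and that $\varphi$ does not extend to an automorphism of $\p^2$.} We use the notation of Lemma~\ref{lem:tower}, and we also write $L$ for the strict transforms of $L$.

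\subsection{The pencil spanned by $C$ and $dL$}\label{sec:pencil}

Let $m_i$ be the multiplicity of $C_{i-1}$ at $p_i$. Being rational of degree at least $3$, the curve $C$ is singular. Since $C_n$ and $C\setminus L$ are smooth, we have
\[m_1\ge2\quad\text{and}\quad p_1\in L.\]
Hence $L\cup E_1\cup\dots\cup E_i\subset X_i$ is a tree with complement $\A^2$. The curve $C_i$ meets this tree in exactly one point, because $C\setminus L\simeq\A^1$.

Let $r+1$ be the largest index with $m_{r+1}>0$, and put $m=m_{r+1}$. The equality $K_X\cdot C_n=-1$ reads $m_1+\dots+m_r+m=3d-1$, so that $m_1+\dots+m_r>d$. In particular $r\ge1$, and by B\'ezout's theorem $L$ does not pass through $p_r$. We work on the surface $Y=X_r$ with the curves
\[\Gamma=C_r,\qquad S=E_r,\qquad B=L\cup E_1\cup\dots\cup E_r.\]
They satisfy
\[\Gamma^2=m^2-1,\qquad \Gamma\cap B=\{p_{r+1}\}\subset S\setminus L,\qquad S^2=-1,\qquad E_i^2\le-2\ \text{ for } i<r.\]

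\begin{lemma}\label{lem:divisible}
If $S$ is the only component of $B$ through $p_{r+1}$, then the class of $\Gamma$ is divisible by $\Gamma\cdot S$ in $\Pic(Y)$.
\end{lemma}

\begin{proof}
The components of $B$ generate $\Pic(Y)$, so $\Gamma\cdot S$ divides the intersection number of $\Gamma$ with every divisor. The assertion follows because the intersection form is unimodular.
\end{proof}

\begin{lemma}\label{lem:smooth}
We have $m=1$. Consequently $\Gamma\simeq\p^1$ and $\Gamma^2=0$.
\end{lemma}

\begin{proof}
Suppose that $m\ge2$. As $C_n\cdot E_{r+1}=m$, the curve $E_{r+1}$ is not part of the tree contracted by $\eta$. Thus $n=r+1$, and this tree is $E\cup C_n$, where $E=E_1\cup\dots\cup E_r\subset X$. The curve $C_n$ meets $E$ in only one point, so $C_n\cdot E=1$ and $E$ is connected.

Blowing up a node of a tree disconnects its strict transform. Hence $p_{r+1}$ is not a node of $E_1\cup\dots\cup E_r\subset Y$, and $S$ is the only component of $B$ through it. It follows that $\Gamma\cdot S=m+C_n\cdot E=m+1$. By Lemma~\ref{lem:divisible}, $(m+1)^2$ divides $\Gamma^2=m^2-1$. This is impossible, since $0<m^2-1<(m+1)^2$.
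\end{proof}

\begin{proposition}\label{prop:pencil}
The function $f$ defines a morphism $Y\to\p^1$ with section $S$. The fibre over $0$ is $\Gamma$, all fibres over $\A^1$ are isomorphic to $\p^1$, and the fibre over $\infty$ has support $L\cup E_1\cup\dots\cup E_{r-1}$. In particular, $\k[x,y]=\k[f,g]$ for some $g$.
\end{proposition}

\begin{proof}
A polynomial $h$ of degree at most $d$ with no zero on $C\setminus L\simeq\A^1$ is constant on this curve, and therefore
\begin{equation}\label{eq:unit}
h=af+b\quad\text{for some } a,b\in\k.
\end{equation}
For $\lambda\in\k^*$, this applies to the factors of $f-\lambda$. So $f-\lambda$ is irreducible for every $\lambda\in\k$.

By Lemma~\ref{lem:smooth} and (b), $\Gamma$ is a fibre of a morphism $Y\to\p^1$. Any other fibre pushes forward to a divisor of degree $d$ on $\p^2$ that is disjoint from $C\setminus L$, so its affine equation is of the form~\eqref{eq:unit}. After a change of coordinate on $\p^1$, the morphism is thus given by $f$. We denote its fibres by $\Phi_\lambda$. Then $\Phi_0=\Gamma$, and $\Phi_\infty$ contains $L$ and is supported on $B$.

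The components of $B$ that do not lie in a fibre are those that meet $\Gamma$, that is, those through $p_{r+1}$. If there were two of them, they would meet each other and both would meet the connected curve $\Phi_\infty$, giving a cycle in $B$. So $S$ is the only one, and Lemma~\ref{lem:divisible} gives $\Gamma\sim(\Gamma\cdot S)Z$ for some divisor $Z$. Since $Z^2=0$, the number $K_Y\cdot Z$ is even by adjunction. From $K_Y\cdot\Gamma=-2$ we get $\Gamma\cdot S=1$, so $S$ is a section.

For $\lambda\in\k$ we can now write $\Phi_\lambda=\Gamma_\lambda+\sum_{i<r}a_iE_i$ with $a_i\ge0$, where $\Gamma_\lambda$ is the closure of the irreducible curve $\{f=\lambda\}\subset\A^2$. As $K_Y\cdot E_i\ge0$ for $i<r$, we have $K_Y\cdot\Gamma_\lambda\le-2$, and so $\Gamma_\lambda^2\ge0$ by adjunction. By (b), $\Phi_\lambda=\Gamma_\lambda\simeq\p^1$. Thus $E_1,\dots,E_{r-1}$ all lie in $\Phi_\infty$, and the last assertion follows from (c).
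\end{proof}

\subsection{The image of the line}\label{sec:line}

\begin{proposition}\label{prop:line}
The curve $L'=\eta(L)$ is a line. Moreover, $\OO(\p^2\setminus L')=\k[f,g']$ for some $g'$, and $f$ is an equation of $D$ in this ring.
\end{proposition}

\begin{proof}
On $X$, the fibre of $f$ over $0$ consists of $C_n,E_{r+1},\dots,E_n$. Factor $\eta$ into contractions of $(-1)$-curves, and let $Y'$ be the surface on which $S$ is the next curve to be contracted. We keep the names of curves for their images on $Y'$. The curves $E_1,\dots,E_{r-1}$ have self-intersection at most $-2$, and contractions in the fibre over $0$ do not affect them. So none of them is contracted before $S$, and $X\to Y'$ contracts only components of the fibre over $0$.

It follows that $f$ is a morphism $Y'\to\p^1$ with section $S$, and that $Y'$ and $Y$ agree over $\p^1\setminus\{0\}$. Let $\Phi'$ be the fibre of $Y'$ over $0$. Exactly one component $T$ of $\Phi'$ meets $S$. It has multiplicity one in $\Phi'$, and $T\cdot S=1$.

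Since $S^2=-1$ on both surfaces, $E_1,\dots,E_r$ have the same intersection matrix on $Y'$ as on $Y$, and $T\cdot E_i=\Gamma\cdot E_i$ for all $i\le r$. We can therefore contract $E_r,\dots,E_1$ on $Y'$ in this order, just as on $Y$, and the image of $T$ acquires a point of multiplicity $m_1\ge2$, just as the image of $\Gamma$ does. The morphism $Y'\to\p^2$ induced by $\eta$ factors through these contractions. By (a), a singular curve cannot be contracted afterwards. So $\eta$ does not contract $T$, which means that $T=E_n$.

Any other component of $\Phi'$ would be contracted by $Y'\to\p^2$ and would be disjoint from $E_1\cup\dots\cup E_r$. Since the exceptional locus of $Y'\to\p^2$ is connected, there is no such component. Thus $\Phi'=T$, and the exceptional locus is $E_1\cup\dots\cup E_r$. The divisor of $f$ on the target plane is therefore $D-dL'$. As $\deg D=d$, the curve $L'$ is a line. Finally, $L$ meets the exceptional locus, so $\p^2\setminus L'\simeq Y'\setminus(S\cup f^{-1}(\infty))$, and (c) provides $g'$.
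\end{proof}

\subsection{A degree estimate and the proof of Theorem~\ref{main}}

For $h\in\k(x,y)$, let $\deg h$ be the order of the pole of $h$ along $L$, with $\deg0=-\infty$. Thus $\deg(P/Q)=\deg P-\deg Q$ for polynomials $P$ and $Q$.

\begin{lemma}\label{lem:estimate}
Let $\sigma$ be a $\k$-automorphism of $\k(x,y)$. Suppose that $\k[x,y]=\k[u,w]$ and that
\begin{equation}\label{eq:estimate}
\deg(\sigma(u)-u)\le-\deg w,\qquad \deg(\sigma(w)-w)\le-\deg u.
\end{equation}
Then $\sigma(x)-x$ and $\sigma(y)-y$ have negative degree.
\end{lemma}

\begin{proof}
We use induction on $\deg u+\deg w$, and may assume that $\deg u\ge\deg w$. If $\deg u=1$, then $x$ and $y$ are linear combinations of $1,u,w$, and the claim is clear. Otherwise, take $c$ and $e$ as in Theorem~\ref{thm:jung}. By~\eqref{eq:estimate} we have $\deg\sigma(w)=\deg w$, so
\[\deg(\sigma(w)^e-w^e)\le\deg(\sigma(w)-w)+(e-1)\deg w\le-\deg u+(e-1)\deg w=-\deg w.\]
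Hence the pair of generators $(u-cw^e,w)$ satisfies the first inequality in~\eqref{eq:estimate}. As $\deg(u-cw^e)<\deg u$, it also satisfies the second, and the induction hypothesis applies to it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{lem:degree}, $D$ is irreducible of degree $d$. This settles the case $d\le2$, and there is nothing to prove if $\varphi$ extends to an automorphism of $\p^2$. In the remaining case, Propositions~\ref{prop:pencil} and~\ref{prop:line} give
\[\k[x,y]=\k[f,g]\quad\text{and}\quad\k[x',y']=\k[f,g'],\]
where $x',y'$ are affine coordinates on the complement of the line $L'$. The map $\varphi$ is an isomorphism at the generic point of $L$ and sends it to that of $L'$. So $\deg$ restricts to the usual degree on $\k[x',y']$ as well.

Since $\varphi$ identifies $\p^2\setminus(C\cup L)$ with $\p^2\setminus(D\cup L')$, we have $\k[f^{\pm1}][g]=\k[f^{\pm1}][g']$. Hence
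\[g'=cf^jg+q+s,\qquad\text{where } c\in\k^*,\ j\in\Z,\ q\in\k[f],\ s\in f^{-1}\k[f^{-1}].\]
The forms $\dd f\wedge\dd g$ and $\dd f\wedge\dd g'=cf^j\,\dd f\wedge\dd g$ are non-zero constant multiples of $\dd x\wedge\dd y$ and $\dd x'\wedge\dd y'$ respectively. Both thus have a pole of order $3$ along $L$, which forces $j=0$. Replacing $g$ by $cg+q$, we may assume that $g'=g+s$.

Let $\sigma$ be the $\k$-automorphism of $\k(x,y)$ with $\sigma(f)=f$ and $\sigma(g)=g'$. It maps $\k[x,y]$ onto $\k[x',y']$. Since $\deg s\le-\deg f$, Lemma~\ref{lem:estimate} applies to the pair $(f,g)$ and shows that $\sigma(x)$ and $\sigma(y)$ have degree $1$. As they generate $\k[x',y']$, they are obtained from $x',y'$ by an affine change of coordinates. Writing $f=P(x,y)$, we get
\[f=\sigma(f)=P(\sigma(x),\sigma(y)).\]
So $D$ has the same equation in the affine coordinates $\sigma(x),\sigma(y)$ as $C$ has in $x,y$. The two curves are therefore projectively equivalent.
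\end{proof}

\begin{remark}
For $d\ge3$ the proof describes all isomorphisms $\varphi$. If there is no $g$ with $\k[x,y]=\k[f,g]$, then $\varphi$ extends to an automorphism of $\p^2$, by Proposition~\ref{prop:pencil}. Otherwise, Lemma~\ref{lem:estimate} shows that each substitution $(f,g)\mapsto(f,g+s)$ with $s\in f^{-1}\k[f^{-1}]$ preserves $\deg$. It thus preserves the ring
\[\OO(\p^2\setminus C)=\{h\in\k[x,y,f^{-1}]\mid\deg h\le0\}\]
and defines an automorphism of $\p^2\setminus C$. Every $\varphi$ is one of these automorphisms followed by an automorphism of $\p^2$. Over $\mathbb C$, the automorphism groups of such complements were studied in \cite{Yos85}.
\end{remark}

\end{document}
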